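\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Random Euler limits for driven lattice gases with one conservation law}
\author{Claude}
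\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a one-dimensional driven lattice gas with a single conservation law and product invariant measures need not have a deterministic hydrodynamic limit in the regime of shocks, even if its flux is strictly concave. Starting from a driven exclusion process, for instance TASEP, we attach an unbounded, non-conserved internal variable to each site and add reversible moves of finite range and bounded rates. This changes neither the equilibrium law of the particles nor the flux. Nevertheless, from one product initial law, several different weak solutions each arise with positive probability. In fact, any finite family of piecewise constant self-similar weak solutions with positive total entropy dissipation is realized in one such model, while a solution with negative total dissipation is realized in none.
\end{abstract}

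\maketitle

\section{Introduction}

\subsection{Driven lattice gases}

Let $c:\{0,1\}^{\Z}\to[0,\infty)$ be a local function, and consider the particle system with generator
\begin{equation}\label{L0}
L_0f(\eta)=\sum_{x\in\Z}c(\tau^x\eta)\big(f(\eta^{x,x+1})-f(\eta)\big).
\end{equation}
Here $(\tau\eta)_y=\eta_{y+1}$, and $\eta^{x,x+1}$ is obtained by exchanging $\eta_x$ and $\eta_{x+1}$. We assume throughout that, for some local function $h$,
\begin{equation}\label{assump}
c(\eta)+c(\eta^{0,1})>0\ \text{ if }\eta_0\ne\eta_1,\qquad c(\eta^{0,1})-c(\eta)=h(\tau\eta)-h(\eta).
\end{equation}
The second condition is the usual one which makes the Bernoulli measures $\nu_\rho$ invariant. The flux is the polynomial $j(\rho)=\int c(\eta)(\eta_0-\eta_1)\,d\nu_\rho$. The basic example is the totally asymmetric simple exclusion process (TASEP), for which $c=\eta_0(1-\eta_1)$, $h=\eta_0$ and $j(\rho)=\rho(1-\rho)$.

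For systems of this kind, the empirical measure $N^{-1}\sum_x\eta_x(Nt)\delta_{x/N}$ is expected to converge in probability to a deterministic solution of
\begin{equation}\label{pde}
\partial_t\rho+\partial_xj(\rho)=0.
\end{equation}
For attractive systems this holds at all times, and the limit is the entropy solution. The theory goes back to \cite{Ros81,Rez91}; see the survey \cite{BGRS17}, and \cite{SSS26} for a recent example. Without attractiveness, the relative entropy method \cite{Yau91,KL99} applies while the solution is smooth. Compensated compactness reaches past shocks \cite{FT04}, but it requires the reversible part of the dynamics to be sped up as $N\to\infty$. This leaves the long-standing question of whether a fixed, non-attractive, ergodic dynamics with one conservation law and product equilibria has a hydrodynamic limit once shocks are present.

There are good reasons to expect a positive answer. In the physics literature, the macroscopic behaviour of such systems is argued to depend only on the flux, and not on the details of the rates \cite{PS99}. For a non-convex flux one might fear nonclassical shocks \cite{LeF02}. For a strictly convex or concave flux, however, a single entropy inequality already selects the entropy solution \cite{Pan94,DOW04}, so the second law of thermodynamics appears to leave no choice.

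\subsection{Our results}

We show that the answer is negative, for every nonzero flux, if the sites may carry a non-conserved internal variable. We work with the following perturbations of \eqref{L0}.

\begin{definition}\label{def.ext}
Let $(S,\pi)$ be a standard probability space. A \emph{reversible extension} of $L_0$ is a Markov process $(\eta,\omega)$ on $(\{0,1\}\times S)^{\Z}$ with generator $L=L_0+L_1$, where $L_0$ acts on $\eta$ alone and:
\begin{enumerate}
\item[(i)] $L_1$ is the sum of the translates of one jump generator which has bounded rates, involves finitely many sites, conserves the number of particles, and is reversible for every $\nu_\rho\otimes\pi^{\Z}$;
\item[(ii)] the moves of $L_1$ include a $\pi$-reversible and ergodic relaxation of each $\omega_x$, at rates which do not depend on the other variables.
\end{enumerate}
\end{definition}

The measures $\nu_\rho\otimes\pi^{\Z}$ are invariant for $L$. Reversible moves carry no current, so the flux is still $j$. Moreover, the number of particles is the only conserved quantity: on a finite ring, a function with zero Dirichlet form is independent of $\omega$ by (ii), and invariant under exchanges by \eqref{assump}.

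For $a,b\in(0,1)$, let $\nu_{a,b}$ be the product measure with density $a$ at the sites $x\le0$ and $b$ at the sites $x>0$. We write $\bP_{a,b}$ for the law of the process started from $\nu_{a,b}\otimes\pi^{\Z}$. If $a\neq b$, the speed and the entropy dissipation of a jump from $a$ to $b$ are
\begin{equation}\label{sigmaD}
\sigma(a,b)=\frac{j(b)-j(a)}{b-a},\qquad
D(a,b)=\int_a^b\frac{j(\rho)-j(a)-\sigma(a,b)(\rho-a)}{\rho(1-\rho)}\,d\rho .
\end{equation}

A \emph{fan} is a sequence $u=(\rho_0,\dots,\rho_n)$ in $(0,1)$, with $n\ge1$ and $\rho_{i-1}\ne\rho_i$, whose speeds $\sigma_i=\sigma(\rho_{i-1},\rho_i)$ are strictly increasing. We identify $u$ with the step function equal to $\rho_i$ on $[\sigma_i,\sigma_{i+1})$, where $\sigma_0=-\infty$ and $\sigma_{n+1}=\infty$. Then $u(x/t)$ is a weak solution of \eqref{pde} with Riemann datum $(\rho_0,\rho_n)$. Its total dissipation is
\[
D(u)=\sum_{i=1}^nD(\rho_{i-1},\rho_i).
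\]
The event that the particle system follows this solution is
\[
\cE_u=\Big\{\lim_{t\to\infty}\frac1t\sum_{x\in\Z}\psi(x/t)\,\eta_x(t)=\int_\R\psi u\quad\text{for all }\psi\in C_c(\R)\Big\}.
\]

\begin{theorem}\label{thm.main}
Let $\cU$ be a finite set of fans with $D(u)>0$ for all $u\in\cU$. Then there is a reversible extension of $L_0$ such that
\[
\bP_{\rho_0,\rho_n}(\cE_u)>0\qquad\text{for every }u=(\rho_0,\dots,\rho_n)\in\cU .
\]
Moreover, the probability of $\cE_u$ can be made arbitrarily close to $1$ by multiplying the initial law by a bounded density which depends on finitely many sites.
\end{theorem}

The individual jumps of $u$ are not required to satisfy any entropy condition. The condition on their sum is optimal, up to the case of equality.

\begin{proposition}\label{prop.converse}
If $u=(\rho_0,\dots,\rho_n)$ is a fan with $D(u)<0$, then $\bP_{\rho_0,\rho_n}(\cE_u)=0$ for every reversible extension of $L_0$.
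\end{proposition}

Applying Theorem \ref{thm.main} to several fans with the same Riemann datum, we find that the law of large numbers fails.

\begin{corollary}\label{cor.main}
Let $a,b\in(0,1)$ be such that $(b-a)j''<0$ on the closed interval between $a$ and $b$. Such pairs exist whenever $j\not\equiv0$, and for TASEP every pair $a<b$ qualifies. For each $K\ge2$ there is a reversible extension of $L_0$ which, under $\bP_{a,b}$, follows each of $K$ distinct weak solutions of \eqref{pde} with positive probability. One of them is the entropy solution. In particular, for $t>0$ the empirical measure does not converge in probability to a deterministic limit along any subsequence.
\end{corollary}

The mechanism is as follows. Each internal variable consists of labels and energies. A variable with much more energy than its neighbours acts as a \emph{marker}: it rearranges the nearby particles so that a prescribed product shock measure is exactly stationary in its frame. Detailed balance then fixes the mean rate at which the marker gains energy, and this rate can be made as close to $D(a,b)$ as we like. The marker of a non-dissipative jump loses energy, so one more variable, the \emph{courier}, travels between the markers and redistributes it. If $D(u)>0$, all of these energies grow linearly in time, and the structure survives forever. The probabilistic input is a variational upper bound which gives exponential concentration for time averages seen from a marker.

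\begin{remark}
Shocks seen from a marker, and product shock measures, were studied in \cite{FKS91,DLS97,BS02,BFKR10}. There the rates are given and the measure is sought, whereas we prescribe the measure and solve for the rates. The variational bound is the Feynman--Kac estimate of \cite[Appendix 1]{KL99} and \cite{Wu00}. The courier performs a biased random walk along a reversible program, as in Bennett's Brownian computers \cite{Ben82}.
\end{remark}

\begin{remark}
For TASEP itself, a jump with $D(a,b)<0$ has exponentially small probability \cite{Var04}. In our extensions it can have positive probability, because free energy of order $N$ can be stored at one site and carried elsewhere. Thus it is essential that $S$ is infinite. The internal variables have exponential tails in equilibrium, but they are unbounded. Our results do not decide whether the limit can be random when $S$ is finite.
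\end{remark}

\section{Notation and Preliminaries}

\subsection{Notation and some definitions}

A function is \emph{local} if it is bounded, measurable and depends on finitely many sites. We write $\mu(f)=\int f\,d\mu$ and $\lambda(\rho)=\log(\rho/(1-\rho))$, so that $d\lambda=d\rho/(\rho(1-\rho))$. We also set $P(\lambda)=\log(1+e^\lambda)$.

A \emph{profile from $a$ to $b$} is a sequence of densities in $(0,1)$, indexed by $\Z$, which equals $a$ near $-\infty$ and $b$ near $+\infty$. Given a profile, we denote its product measure by $\mu$ and the value of $\lambda$ at site $x$ by $\lambda_x$.

A \emph{move} is either the shift $\tau$ or an exchange $T_x\xi=\xi^{x,x+1}$. For every move $T$ we have
\begin{equation}\label{cov}
\int f(T\xi)\,r_T(\xi)\,d\mu=\int f\,d\mu,
\end{equation}
where the positive local functions $r_T$ are given by
\begin{equation}\label{rT}
\begin{aligned}
\log r_{T_x}(\xi)&=(\lambda_{x+1}-\lambda_x)(\xi_x-\xi_{x+1}),\\
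\log r_\tau(\xi)&=\sum_y(\lambda_{y-1}-\lambda_y)\xi_y+P(\lambda(b))-P(\lambda(a)).
\end{aligned}
\end{equation}
A \emph{flow} is a family $g=(g_T)$ of local functions indexed by moves, only finitely many of which are nonzero. Its divergence is the local function
\[
\dv g=\sum_T\big((g_T/r_T)\circ T^{-1}-g_T\big).
\]
By \eqref{cov},
\begin{equation}\label{ibp}
\int f\,\dv g\,d\mu=\sum_T\int g_T\,(f\circ T-f)\,d\mu .
\end{equation}

All our processes have finite range and bounded measurable rates. We build them from Poisson clocks by the graphical construction \cite{Har72}. The clocks and the initial state determine the trajectory uniquely, and influence spreads at a bounded speed outside an event of exponentially small probability.

\begin{remark}\label{rem.finite}
We use the following device to integrate in time relations which hold for local functions. Fix a product reference measure and a finite interval $\Lambda$. For $f$ depending only on $\Lambda$, let $L^\Lambda f$ be the conditional expectation of $Lf$ given the variables in $\Lambda$. Then $L^\Lambda$ generates a jump process with bounded total rate, in which the variables outside $\Lambda$ are sampled afresh whenever they are needed. We have $\int gL^\Lambda f=\int gLf$ if $g$ also depends only on $\Lambda$. As $\Lambda\uparrow\Z$, this process agrees with the original one on any fixed space-time box with probability tending to one.
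\end{remark}

\subsection{Preliminary results}

We first compute the action of $L_0$ on a product measure.

\begin{lemma}\label{lem.adj}
For a profile from $a$ to $b$ and any local $f$, we have $\mu(L_0f)=\mu(G_\mu f)$, where
\[
G_\mu(\xi)=\nu_b(h)-\nu_a(h)+\sum_xc(\tau^xT_x\xi)\big(r_{T_x}(\xi)-1\big).
\]
In particular, $G_\mu$ is local and $\mu(G_\mu)=0$. Moreover, $\nu_b(h)-\nu_a(h)=\int_a^bj\,d\lambda$.
\end{lemma}

\begin{proof}
For large $k$, only the terms $|x|\le k$ of \eqref{L0} act on $f$. By \eqref{cov} and \eqref{assump},
\[
\mu(L_0f)=\int f(\xi)\Big(h(\tau^{k+1}\xi)-h(\tau^{-k}\xi)+\sum_xc(\tau^xT_x\xi)(r_{T_x}(\xi)-1)\Big)d\mu .
\]
For large $k$ the two terms containing $h$ are independent of $f$, which gives the formula for $G_\mu$.

Now let $\lambda_x$ interpolate linearly between $\lambda(a)$ and $\lambda(b)$ over $\ell$ sites. Since $\int c(\xi^{0,1})(\xi_0-\xi_1)\,d\nu_\rho=-j(\rho)$, the last claim follows by letting $\ell\to\infty$ in $\mu(G_\mu)=0$.
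\end{proof}

The next lemma will be used twice, first to construct the rates and then to prove concentration.

\begin{lemma}\label{lem.div}
Consider a profile from $a$ to $b$ with $a\ne b$. Every local function $V$ with $\mu(V)=0$ is the divergence of a flow.
\end{lemma}

\begin{proof}
Choose $k$ so large that $V$ and $r_\tau$ depend only on $[-k,k]$, and the profile equals $a$ to the left of $-k$ and $b$ to the right of $k$. For a function $F$ of the sites in $J=[-k-1,k]$, define the polynomial
\[
\widehat F(z)=\int F(\xi)\,z^{\sum_{x\in J}\xi_x}\,d\mu .
\]

Suppose first that $\widehat F\equiv0$. Then the signed measure $F\mu$ on $\{0,1\}^J$ has mass zero on each set of configurations with a given number of particles. These sets are connected by exchanges inside $J$, so $F\mu$ is a linear combination of measures $\delta_{T_x\xi}-\delta_\xi$. By \eqref{ibp}, $F$ is a divergence.

Next, let $g$ be a flow whose only nonzero component is $g_\tau$, a function of the sites in $[-k,k]$. Then $\dv g$ depends only on $J$. Using \eqref{ibp} and the independence of $\xi_{-k-1}$ and $\xi_{k+1}$ from the other sites, we get
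\[
\widehat{\dv g}\,(z)=(b-a)(z-1)\int g_\tau(\xi)\,z^{\sum_{|x|\le k}\xi_x}\,d\mu .
\]
If we take $g_\tau$ to be a suitable function of $\sum_{|x|\le k}\xi_x$, the last integral can be any polynomial of degree at most $2k+1$. Since $\widehat V$ has degree at most $2k+2$ and $\widehat V(1)=0$, we can arrange that $\widehat{\dv g}=\widehat V$. The first case then applies to $V-\dv g$.
\end{proof}

We now design the dynamics seen from a marker. In the following statement, $p_T(\xi)$ will be the rate of a jump $\xi\to T\xi$, and $q_T(\xi)$ the rate of the reverse jump $T\xi\to\xi$. The marker will gain the energy $e_T(\xi)$ in the first jump and lose it in the second.

\begin{proposition}\label{prop.rates}
Let $a\ne b$ belong to $(0,1)$, and let $\vartheta>0$. There exist a profile from $a$ to $b$, a finite set $\cT$ of moves containing $\tau$, and strictly positive local functions $(p_T,q_T)_{T\in\cT}$ such that $g_T=p_T-r_Tq_T$ and $e_T=\log(q_T/p_T)$ satisfy
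\begin{equation}\label{design}
G_\mu+\dv g=0,\qquad \mu(g_\tau)=\sigma(a,b),\qquad |W-D(a,b)|<\vartheta,
\end{equation}
where $W=\sum_{T\in\cT}\mu(g_Te_T)$.
\end{proposition}

\begin{proof}
Let $\theta=\lambda(b)-\lambda(a)$ and $\sigma=\sigma(a,b)$. Take $\lambda_x=\lambda(a)+\theta x/\ell$ for $0\le x\le\ell$, and extend it by constants. By Lemma \ref{lem.div}, there is a flow $g$ with $\dv g=-G_\mu$. Let $\cT$ consist of $\tau$ and the moves with $g_T\neq0$. For a large constant $A$, set
\[
p_T=A+g_T,\qquad q_T=A/r_T .
\]
This gives the first identity in \eqref{design}. It says that, for all local $f$,
\begin{equation}\label{stat}
\mu(L_0f)+\sum_T\mu\big(g_T\,(f\circ T-f)\big)=0 .
\end{equation}

Put $J_x=c(\tau^x\xi)(\xi_x-\xi_{x+1})$, so that $L_0\xi_x=J_{x-1}-J_x$. Taking $f=\sum_{|x|\le k}\xi_x$ in \eqref{stat}, with $k$ large, we find
\[
j(a)-j(b)+(b-a)\mu(g_\tau)=0,
\]
which is the second identity.

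Now take $f=\sum_{|x|\le k}\lambda_x\xi_x$. By \eqref{rT}, $f\circ T-f=\log r_T$ for the exchanges in $\cT$, while
\[
f\circ\tau-f=\log r_\tau-\int_a^b\rho\,d\lambda+\lambda(b)\xi_{k+1}-\lambda(a)\xi_{-k}.
\]
Since $j(a)-\sigma a=j(b)-\sigma b$, equation \eqref{stat} becomes
\[
-\sum_T\mu(g_T\log r_T)=\frac\theta\ell\sum_{x=0}^{\ell-1}\mu(J_x)-\sigma\int_a^b\rho\,d\lambda-\theta\big(j(a)-\sigma a\big).
\]
As $\ell\to\infty$, the first term on the right converges to $\int_a^bj\,d\lambda$, so the right-hand side converges to $D(a,b)$. Finally, $e_T=-\log r_T-\log(1+g_T/A)$. It therefore suffices to choose first $\ell$, and then $A$, large.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm.main}}

We first construct the extension. We then study an auxiliary process in which the markers and the courier have infinite energy, and finally compare the two processes.

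\medskip
\noindent\textit{The parameters.}
A \emph{type} is a pair $\alpha=(u,i)$ with $u=(\rho_0,\dots,\rho_n)\in\cU$ and $1\le i\le n$. For each type we apply Proposition \ref{prop.rates} to $(\rho_{i-1},\rho_i)$, obtaining $\mu^\alpha$, $\cT^\alpha$, $p^\alpha_T$, $q^\alpha_T$, $e^\alpha_T$ and $W_\alpha$. Since $D(u)>0$, we can choose $\vartheta$ and $w>0$ so that
\begin{equation}\label{budget}
\sum_{i=1}^nW_{(u,i)}\ge(n+2)w\qquad\text{for every }u\in\cU .
\end{equation}
Let $B=\max_\alpha|w-W_\alpha|$. Choose $\eps\in(0,1/2]$, then $v$, and then $\kappa$, so that for every fan in $\cU$,
\begin{equation}\label{params}
(2nB+1)\eps\le\frac w4,\qquad \frac{\eps v}{2+\eps}\ge1+\max_{1\le i\le n}|\sigma_i|,\qquad \kappa=\frac{w}{2v}.
\end{equation}
Let $[-R_0,R_0]$ contain the non-constant parts of all the profiles, and all the sites involved in the exchanges and rates above. Set $R=2R_0+4$.

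The program of the courier is defined, for integers $m\ge1$ and $k\geq 0$, by
\[
k(m)=\Big\lfloor\frac{\log m}{\log(1+\eps)}\Big\rfloor,\qquad
\gamma(m)=(-1)^{k(m)},\qquad
\Gamma(m)=\frac12+\sum_{l=1}^{m-1}\gamma(l),\qquad
t_k=\frac{(1+\eps)^k}{v}.
\]
Thus $\Gamma$ is a zigzag path. Summing a geometric series shows that at its turning points, where $k(m)\neq k(m-1)$,
\begin{equation}\label{turn}
\Gamma(m)=-\gamma(m)\frac{\eps m}{2+\eps}+O(\log m).
\end{equation}

\medskip
\noindent\textit{The internal variables.}
Each integer $x$ carries $\omega_x=(\alpha_x,E_x)$, whose label $\alpha_x$ is a type. Each $y\in\Z+\frac12$ carries $\omega_y=(m_y,E_y)$, whose label $m_y$ is a positive integer. The energies $E_x$ and $E_y$ lie in $[0,\infty)$. In the sense of Definition \ref{def.ext}, the internal variable at $x$ is the pair $(\omega_x,\omega_{x+1/2})$.

Under $\pi$, all labels and energies are independent. The type is uniform, the label $m$ has weight proportional to $e^{-\kappa m}$, and each energy has density $e^{-E}$. We call the variable at $z\in\frac12\Z$ \emph{dominant} if $E_z>E_{z+l}$ for all integers $l$ with $0<|l|\le R$.

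We define a transfer map $\Psi$ on pairs $((\alpha,E),(m,E'))$ with $E,E'\in\R$. Let $k=k(m)$ and $I_k=[wt_k/4,\,4wt_k)$. If $E\notin I_k$, then $\Psi$ does nothing. If $E\in I_k$, then $\Psi$ adds
\begin{equation}\label{transfer}
(w-W_\alpha)(t_{k+1}-t_k)
\end{equation}
to $E$, treating $I_k$ as a circle, and changes $E'$ so that $E+E'$ is preserved. This map is a bijection which preserves the labels and Lebesgue measure.

\medskip
\noindent\textit{The generator $L_1$.}
Each variable $\omega_z$ relaxes as follows. At rate $\eps$, a number $U$ is drawn uniformly from $[-1,1]$, and if $E_z+U\geq0$ it is added to $E_z$ with probability $\min(1,e^{-U})$. In addition, while $E_z\le1$, the label is resampled from its equilibrium law at rate $1$. This dynamics is reversible and ergodic for $\pi$.

The remaining jumps are of three kinds. Each is performed by an \emph{acting} variable, and each comes with its inverse.
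\begin{enumerate}
\item[(J1)] For $x\in\Z$ with $\alpha=\alpha_x$, and for $T=T_l\in\cT^\alpha$, add $e^\alpha_T(\tau^x\eta)$ to $E_x$ and exchange $\eta_{x+l}$ with $\eta_{x+l+1}$.
\item[(J2)] For $x\in\Z$ with $\alpha=\alpha_x$, and for $T=\tau$, apply $\Psi^{-\gamma(m_{x+1/2})}$ to $(\omega_x,\omega_{x+1/2})$. Then add $e^\alpha_\tau(\tau^x\eta)$ to $E_x$ and exchange $\omega_x$ with $\omega_{x+1}$.
\item[(J3)] For $y\in\Z+\frac12$ with $\gamma=\gamma(m_y)$, apply $\Psi$ to $(\omega_{y+\gamma/2},\omega_y)$. Then subtract $2\kappa$ from $E_y$, add $1$ to $m_y$, and exchange $\omega_y$ with $\omega_{y+\gamma}$.
\end{enumerate}
The acting variable is the one initially at $x$, respectively $y$. In (J1) and (J2), the jump has rate $p^\alpha_T(\tau^x\eta)$ and its inverse has rate $q^\alpha_T(\tau^x\eta)$, where $\eta$ is the configuration before the forward jump. In (J3), the jump has rate $p=v/(1-e^{-\kappa})$ and its inverse has rate $pe^{-\kappa}$. A jump and its inverse are both suppressed unless, in the two configurations they connect, all energies are nonnegative and the acting variable is dominant.

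Each jump preserves the product of counting and Lebesgue measures. It multiplies the density of $\nu_\rho\otimes\pi^\Z$ by $e^{-e_T}=p_T/q_T$ in (J1) and (J2), and by $e^{2\kappa-\kappa}=e^\kappa$ in (J3). In every case this is the ratio of the forward rate to the backward rate. Hence detailed balance holds, and $L=L_0+L_1$ is a reversible extension.

\medskip
\noindent\textit{The auxiliary process.}
Fix $u\in\cU$, and abbreviate the type $(u,i)$ to $i$. Let $N$ be a large integer, and write
\[
s=t+N .
\]
The constants $C,c_0>0$ below may change from line to line, but they do not depend on $N$ or $t$.

We tag $n$ variables at integer positions $X_1<\dots<X_n$, of types $1,\dots,n$, and call them markers. We also tag one variable at a half-integer position $Y$, with label $M$, and call it the courier. Tags move with their variables. The auxiliary process follows the rules above with two changes:
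\begin{itemize}
\item tagged variables have energy $+\infty$;
\item $\Psi$ is replaced by the identity whenever one of its two arguments is tagged.
\end{itemize}
We run it until the first time $\ft$ at which $X_{i+1}-X_i\le R_1$ for some $i$. Here $R_1$ is a constant, much larger than $R$ and than the ranges of the finitely many local functions and flows used below.

Before time $\ft$, the tagged variables are always dominant, and no untagged variable displaces them. In particular, $M$ is an autonomous random walk with drift $v$.

Given $X=(X_1,\dots,X_n)$, let $\rho^X$ be the profile obtained by placing the profile of $\mu^i$ at $X_i$ for each $i$, with the constant densities $\rho_i$ in between. Let $\mu_X$ be its product measure. Initially we take
\[
X_i(0)=\lfloor\sigma_iN\rfloor,\qquad M(0)=\lceil vN\rceil,\qquad Y(0)=\Gamma(M(0)).
\]
We let $\eta(0)$ have law $\mu_{X(0)}$, and we let the untagged variables be independent with their equilibrium laws. Note that $Y=\Gamma(M)$ at all times.

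Finally, let $Z_i(t)$ be the sum of the quantities $\pm e_T^i$ over the jumps (J1) and (J2) performed by marker $i$ up to time $t$, with the minus sign for inverse jumps.

\begin{proposition}\label{prop.aux}
With probability tending to $1$ as $N\to\infty$, we have $\ft=\infty$, and the following hold for all $t\ge0$.
\begin{enumerate}
\item[(a)] For each $i$,
\[
|X_i(t)-\sigma_is|+|Z_i(t)-W_it|+|M(t)-vs|\le Cs^{3/4}.
\]
The energy relaxation clock of each tagged variable has rung at most $\eps t+Cs^{3/4}$ times.
\item[(b)] All energies and integer labels of untagged variables in $[-s^{3/2},s^{3/2}]$ are at most $s^{3/4}$.
\item[(c)] For every interval $I\subset[-s^{3/2},s^{3/2}]$ with at most $s$ sites,
\[
\Big|\sum_{x\in I}\big(\eta_x(t)-\rho^{X(t)}_x\big)\Big|\le s^{3/4}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The claims about $M$ and the relaxation clocks follow from tail bounds for Poisson processes. For the other claims we condition on the path of $M$, and our estimates will be uniform in this path.

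It is convenient to keep, at each tagged position, an independent dummy variable with the equilibrium law. It moves with the tag and is never read. The state is then $\zeta=(X,\eta,\omega)$, and we consider the measure
\[
\fm=\sum_X\delta_X\otimes\mu_X\otimes\pi^\Z,
\]
where the sum is over all $X$ whose gaps exceed $R_1/2$. A jump of the courier transposes two coordinates of $\omega$, and so preserves $\fm$. Between two such jumps the process has a generator $\widehat L$, which depends on $Y$.

We write $\xi^i=\tau^{X_i}\eta$. For a move $T$, let $T^i$ be the corresponding map on states. Thus $T_l^i$ exchanges $\eta_{X_i+l}$ with $\eta_{X_i+l+1}$, while $\tau^i$ exchanges $\omega_{X_i}$ with $\omega_{X_i+1}$ and increases $X_i$ by one. Then $\xi^i\circ T^i=T\xi^i$. As long as the markers are well separated, \eqref{cov} and \eqref{ibp} hold for $\fm$ and $T^i$, with the factor $r_T(\xi^i)$ associated with $\mu^i$.

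Let $\cA$ be a finite set of vectors $X$ whose gaps exceed $R_1$, with $X(0)\in\cA$, and let $\ft_\cA$ be the exit time from $\cA$. We call $f(\zeta)$ a \emph{test function} if it is local in $(\eta,\omega)$ and vanishes for $X\notin\cA$.

\medskip
\noindent\textit{Step 1 (domination by $\fm$).}
We claim that
\begin{equation}\label{inv}
\int\widehat Lf\,d\fm=0\qquad\text{for every test function }f .
\end{equation}

An untagged variable at an integer site can act only if it is at distance more than $R$ from every marker. It then exchanges occupation variables only between sites where $\rho^X$ takes the same value. Therefore the relaxations and the jumps performed by untagged variables are reversible for $\mu_X\otimes\pi^\Z$, and they contribute nothing to \eqref{inv}.

By Lemma \ref{lem.adj}, the contribution of $L_0$ is $\sum_i\int G_{\mu^i}(\xi^i)f\,d\fm$. By \eqref{cov} and \eqref{ibp}, the jumps performed by marker $i$ contribute
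\[
\sum_{T\in\cT^i}\int(p^i_T-r_Tq^i_T)(\xi^i)\,(f\circ T^i-f)\,d\fm=\int(\dv g^i)(\xi^i)\,f\,d\fm .
\]
Now \eqref{inv} follows from \eqref{design}.

If $f\ge0$, then $\widehat Lf\ge0$ outside $\{X\in\cA\}$, so $\int_{\{X\in\cA\}}\widehat Lf\,d\fm\le0$. The initial law is the restriction of $\fm$ to $\{X=X(0)\}$. Using Remark \ref{rem.finite}, we conclude that for every local event $F$,
\begin{equation}\label{dom}
\bP\big(\zeta(t)\in F,\ t<\ft_\cA\big)\le\fm\big(F\cap\{X\in\cA\}\big).
\end{equation}

\medskip
\noindent\textit{Step 2 (concentration of time averages).}
Let $V$ be a local function with $\mu^i(V)=0$. We show that for all $\beta\in\R$,
\begin{equation}\label{FK}
\bE\Big[\exp\Big(\beta\int_0^tV(\xi^i(t'))\,dt'\Big);\ t<\ft_\cA\Big]\le|\cA|^{1/2}e^{C\beta^2t}.
\end{equation}

By Lemma \ref{lem.div}, $V=\dv\tilde g$ for some flow $\tilde g$. For a test function $f$, set
\[
Q(f)=\sum_{T:\,\tilde g_T\ne0}\int(f\circ T^i-f)^2\,d\fm .
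\]
Applying \eqref{inv} to $f^2$, we see that $-2\int f\widehat Lf\,d\fm$ is the $\fm$-integral of the sum, over all jumps, of the rate times the squared increment of $f$. The jump $\tau^i$ has rate at least $\min p^i_\tau>0$. The exchanges are controlled by $L_0$, thanks to \eqref{cov} and the first condition in \eqref{assump}. Hence
\[
-\int f\widehat Lf\,d\fm\ge c_0Q(f).
\]
On the other hand, \eqref{ibp} and the Cauchy--Schwarz inequality give
\[
\Big|\int V(\xi^i)f^2\,d\fm\Big|=\Big|\sum_T\int\tilde g_T(\xi^i)\,(f^2\circ T^i-f^2)\,d\fm\Big|\le C\,Q(f)^{1/2}\|f\|_{L^2(\fm)} .
\]
Combining these bounds, we obtain
\[
\int f\,\big(\widehat L+\beta V(\xi^i)\big)f\,d\fm\le C\beta^2\|f\|_{L^2(\fm)}^2 .
\]

Consider the finite-volume process of Remark \ref{rem.finite}, killed at $\ft_\cA$. By the last inequality and Gronwall's lemma, its Feynman--Kac evolution over a time $t$ has norm at most $e^{C\beta^2t}$ on $L^2(\fm)$. The jumps of the courier do not affect this bound, since they are isometries. We apply the evolution to $\mathbf 1_{\{X\in\cA\}}$, which has norm $|\cA|^{1/2}$, and pair the result with $\mathbf 1_{\{X=X(0)\}}$, which has norm $1$. Letting $\Lambda\uparrow\Z$ proves \eqref{FK}.

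\medskip
\noindent\textit{Step 3 (proof of (a)).}
Let $t$ be an integer, and let $\cA$ consist of all $X$ with gaps exceeding $R_1$ and $\max_i|X_i|\le s^2/2$. Then $|\cA|\le Cs^{2n}$. The markers jump at bounded rates, so
\begin{equation}\label{exit}
\bP(\ft_\cA\le t+2,\ \ft_\cA<\ft)\le Ce^{-c_0s}.
\end{equation}

Up to time $\ft$, each of $X_i(t)-X_i(0)$ and $Z_i(t)$ is the sum of a martingale, with bounded jumps and bounded jump rate, and the time integral of a local function of $\xi^i$. These two functions are
\[
p^i_\tau-q^i_\tau\circ\tau^{-1}\qquad\text{and}\qquad\sum_{T\in\cT^i}\big(p^i_Te^i_T-(q^i_Te^i_T)\circ T^{-1}\big).
\]
By \eqref{cov} and \eqref{design}, their means under $\mu^i$ are $\sigma_i$ and $W_i$. We apply \eqref{FK} to the centred functions, with $\beta$ a small multiple of $\pm s^{-1/4}$, and Bernstein's inequality to the martingales. Together with \eqref{exit}, this gives
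\begin{equation}\label{tail}
\bP\big(t<\ft,\ |X_i(t)-\sigma_is|+|Z_i(t)-W_it|>s^{3/4}\big)\le Cs^Ce^{-c_0\sqrt s}.
\end{equation}
The same bound holds for the probability that a marker performs more than $s^{3/4}$ jumps during $[t,(t+1)\wedge\ft]$.

The sum of these bounds over the integers $t\ge0$ tends to $0$ as $N\to\infty$. Outside the union of the exceptional events, $t<\ft$ implies that throughout $[t,(t+1)\wedge\ft]$,
\[
X_{i+1}-X_i\ge(\sigma_{i+1}-\sigma_i)s-Cs^{3/4}>R_1 .
\]
By induction on $t$, we get $\ft=\infty$, and (a) follows.

\medskip
\noindent\textit{Step 4 (proof of (b) and (c)).}
Keep $t$, $s$ and $\cA$ as in Step 3. Let $F$ be the set of states in which a bound in (b) or (c), with this value of $s$, fails somewhere in $[-s^2,s^2]$. The exponential tails of $\pi$ and Hoeffding's inequality give
\[
\fm(F\cap\{X\in\cA\})\le Cs^Ce^{-c_0\sqrt s}.
\]

The total rate of the jumps which affect $[-s^2,s^2]$ is at most $Cs^2$. We now stop conditioning on $M$, which preserves the bound obtained from \eqref{dom}. If the process enters $F$ during $[t,t+1]$ and before $\ft_\cA$, then with conditional probability at least $e^{-1}$ it remains in $F\cap\{X\in\cA\}$ for a time $1/(Cs^2)$. Hence the probability of such an entrance is at most
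\[
Cs^2\int_t^{t+2}\bP\big(\zeta(t')\in F,\ t'<\ft_\cA\big)\,dt'\le Cs^Ce^{-c_0\sqrt s}.
\]
Summing over $t$ and using \eqref{exit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We start the true process from the initial state of the auxiliary process, except that each tagged variable receives an independent energy with the equilibrium law conditioned on $[wN,wN+1]$. This initial law has a bounded density with respect to $\nu_{\rho_0,\rho_n}\otimes\pi^\Z$, and the density depends on finitely many sites. It is therefore enough to prove that, under this law, the probability of $\cE_u$ tends to $1$ as $N\to\infty$.

We drive the two processes by the same clocks and work on the event of Proposition \ref{prop.aux}, with $N$ large. By (a) and (c), the auxiliary process belongs to $\cE_u$. We will assign finite energies to its tagged variables in such a way that it becomes the true process.

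With $k=k(M)$, define
\[
\Pi_i=(w-W_i)\Big(t_k+(t_{k+1}-t_k)\mathbf 1_{\{\gamma(M)(Y-X_i)>0\}}\Big).
\]
Suppose that $M$ jumps between $m-1$ and $m$, where $m$ is a turning point. By \eqref{turn}, \eqref{params} and (a), the courier is then on the side $-\gamma(m)$ of all the markers, so $\Pi_i$ does not change. Thus $\Pi_i$ changes only when the courier and marker $i$ cross. It increases by the amount \eqref{transfer} if the courier passes to the side $\gamma(M)$ of the marker, and decreases by that amount in the opposite case. This is exactly the transfer prescribed by (J2), (J3) and their inverses, provided that the energy of the marker stays inside $I_k$ without wrapping around. Since $t_k\le M/v<t_{k+1}$, we also have
\begin{equation}\label{Pi}
|\Pi_i(t)-(w-W_i)s|\le B\eps s+Cs^{3/4}.
\end{equation}

We give marker $i$ and the courier the respective energies
\begin{align*}
E_i(t)&=E_i(0)+Z_i(t)+\Pi_i(t)-\Pi_i(0)+\Delta_i(t),\\
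E_*(t)&=E_*(0)-2\kappa\big(M(t)-M(0)\big)-\sum_{i=1}^n\big(\Pi_i(t)-\Pi_i(0)\big)+\Delta_*(t).
\end{align*}
Here $\Delta_i$ and $\Delta_*$ are the sums of the accepted relaxation increments, with the positivity constraint ignored. By (a), they are at most $\eps t+Cs^{3/4}$ in absolute value. From (a), \eqref{Pi}, \eqref{budget} and $2\kappa v=w$, we get
\[
|E_i(t)-ws|\le(2B+1)\eps s+Cs^{3/4},\qquad E_*(t)\ge ws-(2nB+1)\eps s-Cs^{3/4}.
\]
By \eqref{params}, it follows that for large $N$ and all $t\geq 0$,
\begin{equation}\label{energies}
\tfrac12ws\le E_i(t)\le2ws,\qquad E_*(t)\ge\tfrac12ws .
\end{equation}

We now check that, with these energies, every clock ring has the effect prescribed by the true dynamics. The tagged variables lie in $[-Cs,Cs]$, so (b) applies to all their neighbours.
\begin{itemize}
\item By \eqref{energies} and (b), each tagged variable is dominant before and after each of its jumps. Its energy exceeds $1$, so its label is never resampled and the positivity constraint is never active.
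\item We have $t_{k(M)}\le s+Cs^{3/4}$ and $s\le\frac32t_{k(M)}+Cs^{3/4}$. By \eqref{energies}, $E_i(t)$ lies in $I_{k(M)}$, at distance at least $c_0s$ from its endpoints. So $\Psi$ acts on a marker and the courier as described above.
\item The map $\Psi$ acts trivially on the courier and an untagged variable, because the energy of the latter lies far below $I_{k(M)}$. It also acts trivially on a marker and an untagged variable with label $m$, because $I_{k(m)}\subset[0,Cs^{3/4}]$.
\item Before and after any proposed jump with nonnegative energies, an untagged acting variable near a tagged one has energy at most $2s^{3/4}+C$. Hence the tagged variables suppress the same jumps as they would with infinite energy.
\end{itemize}
By uniqueness in the graphical construction, the resulting trajectory is the true process. Its particle configuration is that of the auxiliary process, so it belongs to $\cE_u$.
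\end{proof}

\subsection{Proof of Proposition \ref{prop.converse}}

We compare the process with a product measure whose profile varies only outside the region influenced by the initial jump.

\begin{proof}[Proof of Proposition \ref{prop.converse}]
Write $a=\rho_0$, $b=\rho_n$ and $\theta=\lambda(b)-\lambda(a)$. Let $u_0$ be the function equal to $a$ on $(-\infty,0]$ and to $b$ on $(0,\infty)$. Choose $K>\max_i|\sigma_i|$ so large that, with probability tending to one as $t\to\infty$, the process agrees on $[Kt/2,\infty)\times[0,t]$ with the stationary process of density $b$.

Let $\bar u$ equal $a$ on $(-\infty,K]$ and $b$ on $[2K,\infty)$, with $\lambda(\bar u)$ affine in between. Let $\mu$ and $\mu'$ be the product measures with densities $\bar u(x/t)$ and $u(x/t)$, and set
\[
\Phi_0=\log\frac{d\nu_{a,b}}{d\mu},\qquad\Phi_1=\log\frac{d\mu'}{d\mu},\qquad F=\sum_x\lambda(\bar u(x/t))\,\eta_x .
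\]
The sum defining $F$ is formal, but only finitely many translates of the generator in Definition \ref{def.ext}(i) change it.

By Lemma \ref{lem.adj} and the reversibility of $L_1$, the measure $\mu\otimes\pi^\Z$ gives the same integral to $Lf$ and to $Gf$ for all local $f$, where
\[
G=G_\mu+e^{-F}L_1e^F .
\]
By Remark \ref{rem.finite}, this measure is invariant for the Feynman--Kac evolution generated by $L-G$. Therefore
\begin{equation}\label{expid}
\bE_{a,b}\exp\Big(\Phi_1(\eta(t))-\Phi_0(\eta(0))-\int_0^tG\,dt'\Big)=\mu(e^{\Phi_1})=1 .
\end{equation}

We evaluate the exponent as $t\to\infty$. The function $G$ is a constant plus a sum of $O(t)$ terms of size $O(1/t)$ and bounded range, all located near $[Kt,2Kt]$. Its variance under $\nu_b\otimes\pi^\Z$ is thus $O(1/t)$. Under that measure, $L_1F$ has mean zero, and $e^{-F}L_1e^F=L_1F+O(1/t)$. By Lemma \ref{lem.adj} and the choice of $K$,
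\[
\frac1t\int_0^tG\,dt'\longrightarrow\bar G:=\int_a^bj\,d\lambda-\theta j(b)\qquad\text{in probability}.
\]

Let $H(\rho)=\rho\log\frac\rho a+(1-\rho)\log\frac{1-\rho}{1-a}$, so that $H'=\lambda-\lambda(a)$. The functions $\Phi_0$ and $\Phi_1$ are affine in $\eta$, and their coefficients are compactly supported, piecewise continuous functions of $x/t$. Also, $u=u_0$ outside $[-K,K]$, and $\bar u=a$ inside. Hence, in probability on the event $\cE_u$,
\[
\frac1t\big(\Phi_1(\eta(t))-\Phi_0(\eta(0))\big)\longrightarrow\int_\R\big(H(u)-H(u_0)\big)=-\sum_{i=1}^n\sigma_i\big(H(\rho_i)-H(\rho_{i-1})\big).
\]
An integration by parts in \eqref{sigmaD} gives
\[
D(\rho_{i-1},\rho_i)=\sigma_i\big(H(\rho_i)-H(\rho_{i-1})\big)-\int_{\rho_{i-1}}^{\rho_i}j'H'\,d\rho,
\]
and $-\int_a^bj'H'\,d\rho=\bar G$. Thus on $\cE_u$ the exponent in \eqref{expid}, divided by $t$, converges in probability to $-D(u)>0$. This contradicts \eqref{expid} unless $\bP_{a,b}(\cE_u)=0$.
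\end{proof}

\subsection{Proof of Corollary \ref{cor.main}}

\begin{proof}
Since $j(0)=j(1)=0$, a nonzero flux is not affine. So $j''\ne0$ on some interval, and suitable pairs $(a,b)$ exist.

For such a pair, the single jump $(a,b)$ is the entropy solution, and $D(a,b)>0$ by \eqref{sigmaD}. For small $\delta>0$, put
\[
a_\delta=a-\delta(b-a),\qquad b_\delta=b+\delta(b-a),\qquad u_\delta=(a,b_\delta,a_\delta,b).
\]
By the mean value theorem for second divided differences, there are $\rho'$ and $\rho''$ between $a_\delta$ and $b_\delta$ such that
\begin{align*}
\sigma(b_\delta,a_\delta)-\sigma(a,b_\delta)&=-\tfrac\delta2(b-a)j''(\rho')>0,\\
\sigma(a_\delta,b)-\sigma(b_\delta,a_\delta)&=-\tfrac\delta2(b-a)j''(\rho'')>0 .
\end{align*}
Hence $u_\delta$ is a fan with Riemann datum $(a,b)$. Since $D(b,a)=-D(a,b)$, we have
\[
\lim_{\delta\to0}D(u_\delta)=D(a,b)+D(b,a)+D(a,b)=D(a,b)>0 .
\]
We apply Theorem \ref{thm.main} to the family consisting of $(a,b)$ and $K-1$ of the fans $u_\delta$, with distinct small values of $\delta$. On each of the $K$ resulting events, which have positive probability, the empirical measure at time $t>0$ converges to the corresponding measure $u(x/t)\,dx$. These $K$ limits are distinct, so no subsequence converges in probability to a deterministic limit.
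\end{proof}

\end{document}
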